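# Gauge invariance and its lifetime in a Bose–Hubbard quantum simulator of arbitrary size

Claude

*Autonomous unpublished manuscript*

**In a quantum simulator of a gauge theory, Gauss's law is engineered and holds only approximately. It has been measured in a Bose–Hubbard chain of 71 sites [1] and in a plane of more than 3,000 sites [2]. These simulators rely on on-site potentials, for which the known guarantees either weaken with system size or require potentials that grow exponentially with it [3–5]. Here, we prove that a bounded static potential protects Gauss's law at every site of a lattice of any size and dimension. For tunneling $J$ much weaker than the interaction $U$, the violation is at most of order $(J/U)^2$ up to times $J^{-1}\exp[c\ln^2(U/J)]$. The proof covers unbounded boson occupations, parameter ramps and imperfect initial states, and the intended matter–gauge dynamics is retained. We also prove a converse: for every potential with gradient at most $U$, some local error of strength $J$ breaks Gauss's law within a time $J^{-1}\exp[3\ln^2(U/J)]$. This determines the worst-case lifetime of scalable single-body gauge protection in these simulators, up to a constant in the exponent.**

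Yang *et al.* [1] realized a U(1) quantum link model (QLM) with bosons in a tilted superlattice and found little violation of Gauss's law during a 120 ms ramp. They pointed out that violations at different sites can compensate each other in energy, which leaves a channel for slow leakage. The same encoding has since been extended to two dimensions [2,6] and proposed in three [7].

The tilt is an instance of linear gauge protection, in which a weighted sum of the gauge generators is added to the Hamiltonian. Building on Ref. [8], Halimeh *et al.* [3] proved exponentially long protection for "compliant" weights, which exclude every resonance in the system. Such weights grow exponentially with its size [5]. For simple bounded or linear weights, the evidence consists of size-dependent Zeno bounds, Magnus expansions and numerics [3–5]. Sequences that avoid resonances over a fixed distance have also been used [9]. A quadratic penalty does give size-independent guarantees [4], but it requires intersite interactions that the Bose–Hubbard model lacks.

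The closest mathematical results concern strongly non-resonant spin systems. Let $\Lambda$ be the logarithm of the inverse coupling. De Roeck *et al.* [10] constructed charges of a disordered chain that survive for times $\exp(c\Lambda^{2-\epsilon})$. McDonough, Lemm and Lucas [11] constructed deterministic non-resonant potentials in $d$ dimensions and proved slow spreading of correlations, with time scale $\exp(c\Lambda^{1+1/d})$. Both works treat static, bounded interactions and slow down all degrees of freedom. A gauge simulator must instead keep an exponentially large manifold resonant, so that its fields can evolve.

Here, we obtain the time scale $\exp(c\Lambda^2)$ in every dimension, for bosons with active gauge dynamics, and show that the power of $\Lambda$ cannot be raised.

We place $N$ matter sites $x$ on a box in $\mathbb Z^d$, with a gauge site $\ell=\langle xy\rangle$ on each link, and set $\hbar=1$. The chain of Ref. [1] has $d=1$ and $N=36$. Gauss's law reads $\Gamma_x=1$, where

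$$\Gamma_x=n_x+\tfrac12\sum_{\ell\ni x}n_\ell . \tag{1}$$

Physical states obey it everywhere and have $n_\ell\in\{0,2\}$. On these states the target model is

$$H_{\rm QLM}=\sum_\ell\frac{\tilde t_\ell}{2}\big(|020\rangle\langle101|_\ell+{\rm H.c.}\big)+m\sum_x n_x , \tag{2}$$

where the kets list $n_x,n_\ell,n_y$. For $d=1$, a Jordan–Wigner transformation turns this into the QLM with fermionic matter [1].

The simulator is governed by $H(t)=H_0+W(t)$, with

$$H_0=\frac U2\sum_j n_j(n_j-1)+\frac U4\Big(\sum_x n_x-\sum_\ell n_\ell\Big)+\sum_x w_x\Gamma_x , \tag{3}$$

$$W(t)=-\sum_\ell\sum_{x\in\ell}\big(b_x^\dagger J_{x\ell}(t)\,b_\ell+{\rm H.c.}\big)+\sum_jF_j(t). \tag{4}$$

The index $j$ runs over both kinds of sites. The offsets $w_x$ define an on-site potential, in which each link is shifted by the mean of the shifts at its two ends.

We allow $J_{x\ell}$ and the real energies $F_j$ to be arbitrary functions of the occupations within a fixed distance $r_0$. We call $W$ *admissible* if, for all $s\ge0$,

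$$|\partial_t^sJ_{x\ell}|\le(s!)^2J^{s+1},\qquad|\partial_t^sF_j|\le(s!)^2J^{s+1}(1+n_j)^2 . \tag{5}$$

This class contains ordinary tunneling, the mass term, and inhomogeneities of order $J$ in the potential and the interaction. It permits a sudden quench at $t=0$ and smooth ramps. Since $\tilde t\sim J^2/U\ll J$, it includes sweeps across the phase transition.

The uniform tilt of Ref. [1] is $w_x=2x\Delta$. It does not generate a local symmetry in all sectors. The link–matter–link patterns $|202\rangle$ and $|121\rangle$, both of them defects, have equal energy and different $\Gamma_x$. They are coupled at second order with amplitude $\tilde t$. We remove such resonances by a weak modulation of the offsets.

We define the violation $\epsilon_x(t)$ as the probability that $\Gamma_x\ne1$. On the chain, our results also hold if $\epsilon_x$ is the probability of any pattern other than $|010\rangle$, $|200\rangle$ and $|002\rangle$ around $x$. The spatial average of that probability is the observable of Ref. [1]. Write

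$$u=J/U,\qquad\Lambda=\ln(U/J).$$

Fix $\eta\in(0,1]$ and a bound $\nu$ on the initial occupation of each site. The three statements below hold once $u$ is below a threshold that depends only on $d,r_0,\nu,\eta$. The constants $C$ depend on the same parameters, and $c>0$ depends only on $d$ and $r_0$. None of them depends on $N$.

**(i) Gauss's law is protected.** Given any background $w_x^0$, such as zero or a tilt, there are offsets $w_x\in[w_x^0,w_x^0+\eta U]$, independent of $J$, with the following property. For every admissible $W$, every initial state with at most $\nu$ atoms per site, and every $x$,

$$\Big|\sqrt{\epsilon_x(t)}-\sqrt{\epsilon_x(0)}\Big|\le C\,\frac JU\qquad\text{for }0\le t\le T=J^{-1}e^{c\Lambda^2}. \tag{6}$$

If the tunneling amplitudes vanish with all their derivatives at times $0$ and $t$, the right-hand side can be replaced by $2e^{-c\Lambda^2}$.

A physical initial state therefore has $\epsilon_x\le C^2(J/U)^2$ for a time that exceeds every power of $U/J$. Preparation defects do not spread, because Eq. (6) holds at a correctly prepared site however its surroundings were prepared. With smooth switching, the final violation is smaller than every power of $J/U$.

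**(ii) The gauge dynamics is retained.** Take the same offsets, a uniform real amplitude $J_{x\ell}=\mathcal J(t)$, and $F_j=\mu_j(t)n_j$. Here $\mu_j$ supplies the mass $m(t)$ and cancels the second-order level shifts, as specified in Methods. For a physical initial state and a local observable $O$ with $\|O\|\le1$,

$$\big|\langle O\rangle_{H}(t)-\langle O\rangle_{\rm QLM}(t)\big|\le C_O\,\Lambda^{C}\,\frac JU\,\Big(1+\frac{J^2t}U\Big)^{3d+1}. \tag{7}$$

The constant $C_O$ also depends on the diameter of the support of $O$. The couplings are

$$\tilde t_\ell=\frac{4\sqrt2\,\mathcal J^2\delta}{\delta^2-\Delta_\ell^2},\qquad\delta=\frac U2,\qquad\Delta_\ell=\frac{w_y-w_x}2 . \tag{8}$$

For zero background and small $\eta$, they are uniform up to relative corrections of order $\eta^2$.

**(iii) The lifetime is optimal.** Let $r_0\ge10$, and let one side of the box have at least $6\Lambda$ matter sites. Take any offsets with $|w_x-w_y|\le U$ on all links, which may even depend on $J$. Then there are a static admissible $W$, a physical initial Fock state and a site $x$ such that

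$$\epsilon_x(t)\ge\tfrac14\qquad\text{for some }t\le J^{-1}e^{3\Lambda^2}. \tag{9}$$

Statements (i) and (iii) share a simple picture. Near any site, the number of connected processes with $p$ hops grows exponentially in $p$. Bounded offsets can detune all gauge-violating ones by $Ue^{-O(p)}$, and no better. The detuning reaches $J$ at $p\sim\Lambda$, where the amplitude is $(J/U)^p=e^{-\Theta(\Lambda^2)}$. Counting connected processes, rather than all configurations in a ball, makes this power independent of dimension. The proofs are given in Methods.

In conclusion, a bounded on-site potential gives the Bose–Hubbard simulator a local gauge symmetry for superpolynomial times at any size, while an exponentially long guarantee against all local errors is impossible. These are asymptotic results for a closed system. We have not optimized the constants, and they do not certify the ratio $J/U=0.065$ used in Ref. [1]. The error constructed for (iii) uses occupation-dependent tunneling. Whether ordinary tunneling alone saturates the bound remains open.

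## METHODS

### Conventions

The *star* of $x$ consists of $x$ and its adjacent link sites. A *bond* joins a link site to one of its ends, and a *hop* moves one atom across one bond. Distances refer to the graph of bonds, whose degree is at most $2d$. A hop changes each $\Gamma_x$ by at most $1/2$.

We fix $a=a(d,r_0)$ such that every star, and every term of $W$, lies in a connected set of at most $a$ sites. We set $K=\lceil\Lambda^3\rceil$ and $\Gamma_{\max}=(d+1)\nu$, so that initially $\Gamma_x\le\Gamma_{\max}$. Mixed initial states are treated by purification. The value of $C$ may change from line to line.

A *Gauss projector* at $x$ is a projector that acts on the star of $x$ and is a function of the operators $\{\Gamma_y\}$. Examples are $\mathbb 1[\Gamma_x\ne1]$ and $\mathbb 1[\Gamma_x\ge k]$. On an open chain, the $\Gamma_y$ determine the parities of all link occupations, successively from one end. The projector onto the complement of the three physical patterns is therefore also a Gauss projector. We prove (i) for every Gauss projector.

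We use the Lieb–Robinson bound in the following form [12]. For a time-dependent, finite-range Hamiltonian whose local terms have norm at most $h$, and local operators $O$ and $B$,

$$\|[O(t),B]\|\le C\|O\|\|B\|\,e^{Ch|t|-{\rm dist}(O,B)} . \tag{10}$$

The constants do not depend on the volume or on the on-site dimension.

### Choice of the offsets

A *$p$-move* is a pair of Fock states with equal atom number whose occupations differ only within a connected set of at most $a(p+1)$ sites, with $\sum_j|n_j'-n_j|\le2p$. Let $q_x=2(\Gamma'_x-\Gamma_x)\in\mathbb Z$ and $\theta_x=w_x/U$. The first two terms of Eq. (3) change by multiples of $U/2$. The change of $H_0$ therefore satisfies

$$|E'-E|\ge\frac U2\,{\rm dist}\Big(\sum_x\theta_xq_x,\ \mathbb Z\Big), \tag{11}$$

however large the occupations are.

We count the vectors $q$ of $p$-moves with $q_x\ne0$ at a given $x$. The connected set must meet the star of $x$. A connected set of at most $k$ sites is traced by a walk of $2k$ steps, with pauses allowed, which leaves at most $(2d+1)^{2k+1}$ choices. On each set there are at most $2^{2k+2p}$ occupation changes. Since $k\le2ap$, the total is at most $(e^b/2)^p$ for some $b=b(d,r_0)\ge1$.

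Now order the matter sites and choose the $\theta_x$ one at a time. At site $x$, consider every $p\ge1$ and every such $q$ whose last nonzero entry is $q_x$. Exclude the values of $\theta_x$ for which the distance in Eq. (11) is below $\eta e^{-bp}/4$.

Because $q_x$ is a nonzero integer, each condition excludes a set of measure at most $\eta e^{-bp}/2$ from the allowed interval, which has length $\eta\le1$. The total excluded measure is at most $\sum_p\eta\,2^{-p-1}=\eta/2$, so a choice always remains. Every $p$-move that changes some $\Gamma_x$ then obeys

$$|E'-E|\ge\gamma_p=\frac{\eta U}{8}\,e^{-bp}. \tag{12}$$

### Dressed Gauss projectors

In this subsection and the next, $H$ is compressed to the space with all $n_j\le K$, and any set of bonds may be switched off. We dress a Gauss projector $P$ by applying Nenciu's recursion for superadiabatic projectors [13] locally. Define

$$p_*=\lfloor\Lambda/(4b)\rfloor,\qquad\gamma=\gamma_{p_*}\ge\frac{\eta U}{8}u^{1/4},\qquad\mathcal L_0=i[H_0,\cdot\,],\qquad\mathcal L_1=\partial_t+i[W,\cdot\,].$$

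To invert $\mathcal L_0$ we use a standard filter [14]. Choose an integrable $\chi$ with $\int\chi(s)e^{i\omega s}ds=1/(i\omega)$ for $|\omega|\ge1$, and set

$$\mathcal IX=\int\chi(\gamma s)\,e^{iH_0s}Xe^{-iH_0s}\,ds .$$

This map has norm at most $\|\chi\|_1/\gamma$. It multiplies each Fock matrix element by a number, and it preserves supports because $H_0$ is on-site. If $X$ only connects energies that differ by at least $\gamma$, then $\mathcal L_0\mathcal IX=X$.

Put $P_0=P$ and $P^\perp=1-P$. For $p\ge1$, define

$$X_p=\sum_{s=1}^{p-1}P_sP_{p-s},\qquad Y_p=\mathcal L_1P_{p-1},$$

$$P_p=(1-2P)X_p-\mathcal I\big(PY_pP^\perp+P^\perp Y_pP\big). \tag{13}$$

Two properties follow by induction.

(A) $P_p$ and $Y_p$ are sums of operators that make at most $p$ hops. Each acts on a connected set formed by the star and at most $ap$ further sites.

(B) $P_p$ and $Y_p$ annihilate every Fock state that is more than $p$ hops away from the range of $P$.

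Indeed, a commutator with $W$ attaches one overlapping term and adds at most one hop. A product joins two sets that share the star, and it inherits (B) from its right factor. The remaining operations act on matrix elements individually and enlarge no support.

We claim that, for $1\le p\le p_*$,

$$P_p=\sum_{s=0}^pP_sP_{p-s},\qquad\mathcal L_0P_p=-Y_p . \tag{14}$$

Assume this at all lower orders and let $\Pi(z)=\sum_{s<p}z^sP_s$. Then

$$\Pi^2-\Pi=z^pX_p+O(z^{p+1}),\qquad(\mathcal L_0+z\mathcal L_1)\Pi=z^pY_p .$$

Since $\Pi$ commutes with $\Pi^2-\Pi$, we have $[P,X_p]=0$. Equation (13) then gives $P_p-PP_p-P_pP=X_p$, which is the first claim.

Next, apply the derivation $\mathcal L_0+z\mathcal L_1$ to $\Pi^2-\Pi$. At order $z^p$ this gives

$$\mathcal L_0X_p=PY_pP-P^\perp Y_pP^\perp .$$

So $\mathcal L_0[(1-2P)X_p]$ equals minus the block-diagonal part of $Y_p$. The off-diagonal blocks connect states with different values of $P$, and hence with different $\{\Gamma_y\}$. By (A) and Eq. (12), $\mathcal L_0\mathcal I$ is the identity on these blocks. This proves the second claim.

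To estimate the terms, set $\Omega=2\Lambda J$ and use the submultiplicative norms

$$|X|_k=\sum_{s=0}^k\frac{\sup_t\|\partial_t^sX\|}{s!\,\Omega^s},\qquad k\le\Lambda .$$

They obey $|\partial_tX|_{k-1}\le k\Omega|X|_k$. By Eq. (5), each term of $W$ has norm at most $2J(1+K)^2$. By (A), at most $C\Lambda^d$ terms meet the support of $P_{p-1}$. Hence

$$|Y_p|_{k-1}\le QJ\,|P_{p-1}|_k,\qquad Q=C\Lambda^{d+6}.$$

Taking the off-diagonal part does not increase these norms. The numbers $y_p=|P_p|_{p_*+1-p}$ therefore satisfy

$$y_0=1,\qquad y_p\le\sum_{s=1}^{p-1}y_sy_{p-s}+\kappa\,y_{p-1},\qquad\kappa=\|\chi\|_1QJ/\gamma .$$

Let $\lambda=6\kappa$ and $\Sigma_k=\sum_{p=1}^ky_p\lambda^{-p}$. Then $\Sigma_k\le\Sigma_{k-1}^2+(1+\Sigma_{k-1})/6$, so $\Sigma_k\le1/2$ by induction. For small $u$ we obtain

$$\|P_p\|\le y_p\le\lambda^p,\qquad\lambda\le C\Lambda^{d+6}u^{3/4}\le u^{2/3}. \tag{15}$$

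Define $\tilde P=\sum_{p=0}^{p_*}P_p$. Equation (14) telescopes to

$$\partial_t\tilde P+i[H,\tilde P]=Y_{p_*+1},\qquad\|Y_{p_*+1}\|\le QJ\lambda^{p_*}\le Je^{-2c\Lambda^2}, \tag{16}$$

with $c=1/(14b)$.

### Gauss's law with an occupation cutoff

Let $\phi(t)$ be the state of the cutoff model. Integrating Eq. (16) gives, for $t\le T$,

$$\Big|\|\tilde P(t)\phi(t)\|-\|\tilde P(0)\phi(0)\|\Big|\le\int_0^t\|Y_{p_*+1}(s)\phi(s)\|\,ds\le e^{-c\Lambda^2}. \tag{17}$$

Since $\|\tilde P-P\|\le2\lambda$, the norm $\|P\phi(t)\|$ changes by at most $5\lambda$. In particular, $\|\mathbb 1[\Gamma_y>\Gamma_{\max}]\phi(t)\|\le5\lambda$ at every $y$.

We now sharpen this estimate. We have $\|\tilde P-P-P_1\|\le2\lambda^2$, and $P_1=-\mathcal I(i[W,P])$ consists of single hops on the at most $4d$ bonds that touch the star. A hop between sites $i$ and $j$ has amplitude at most $J(n_i+n_j)/\gamma_1$.

Consider the component of $\phi$ in which $\Gamma_y\le\Gamma_{\max}$ at $x$ and its neighboring matter sites. There these occupations are at most $2\Gamma_{\max}$, so $P_1$ has norm at most $Cu$. The remaining component has norm at most $C\lambda$, and $\|P_1\|\le\lambda$. As $\lambda^2\le u$, we find $\|(\tilde P-P)\phi\|\le Cu$ throughout the evolution. Thus

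$$\big|\|P\phi(t)\|-\|P\phi(0)\|\big|\le Cu . \tag{18}$$

If the tunneling vanishes with all derivatives at some time, induction on Eq. (13) shows that every $P_p$ with $p\ge1$ does too. When this happens at both $0$ and $t$, Eq. (17) gives Eq. (18) with $e^{-c\Lambda^2}$ on the right.

We also need to know that the cutoff is rarely reached. Take $P=\mathbb 1[\Gamma_x\ge k]$ and let $A(k)=\sup_{t\le T}\|P\phi(t)\|$. By (B), all terms of $\tilde P$, and also $Y_{p_*+1}$, annihilate states with $\Gamma_x<k-\Lambda$. If $k-\Lambda>\Gamma_{\max}$, then $\tilde P(0)\phi(0)=0$, and Eqs. (15)–(17) give

$$A(k)\le\big(2\lambda+e^{-c\Lambda^2}\big)A(k-\Lambda)\le u^{1/2}A(k-\Lambda).$$

Starting at $k=K/2$, we can iterate this at least $K/(3\Lambda)$ times. An occupation $n_j=K$ forces $\Gamma_x\ge K/2$ for a star containing $j$. Therefore

$$\|\mathbb 1[n_j=K]\,\phi(t)\|\le e^{-K/6}\qquad\text{for all }j\text{ and }t\le T . \tag{19}$$

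### Removing the cutoff

Equation (19) cannot simply be summed over an arbitrarily large lattice. We first restrict the dynamics to a finite region, following the strategy of bosonic light-cone bounds [15,16].

Let $\psi(t)$ be the true state, and let $O$ be a local observable with $\|O\|\le1$. Write $B_R$ for the ball of radius $R$ around $O$. We show that, for a suitable $R\le e^{C\Lambda^2}$,

$$\big|\langle\psi|O|\psi\rangle-\langle\phi|O|\phi\rangle\big|\le e^{-\Lambda^3/7}\qquad\text{for }t\le T, \tag{20}$$

where $\phi$ evolves with cutoff $K$ and with tunneling only inside $B_R$.

We begin with a rough bound on the true occupations. Fix a site $j$ and set

$$\rho=6dJT,\qquad\alpha_i(t)=e^{-{\rm dist}(i,j)/\rho-t/T},\qquad Z=e^{\sum_i\alpha_in_i}.$$

The total atom number is bounded and conserved, so the following calculation is finite-dimensional. With $h_{x\ell}=b_x^\dagger J_{x\ell}b_\ell$, the derivative $d\langle Z\rangle/dt$ is the expectation value, in $Z^{1/2}\psi$, of

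$$-\frac1T\sum_i\alpha_in_i+\sum_\ell\sum_{x\in\ell}2i\sinh\Big(\frac{\alpha_x-\alpha_\ell}2\Big)\big(h_{x\ell}-h_{x\ell}^\dagger\big).$$

The Cauchy–Schwarz inequality gives $\pm i(h_{x\ell}-h_{x\ell}^\dagger)\le J(n_x+n_\ell)$. Also, $2|\sinh[(\alpha_x-\alpha_\ell)/2]|\le3\min(\alpha_x,\alpha_\ell)/\rho$. The operator is therefore at most $(6dJ/\rho-1/T)\sum_i\alpha_in_i=0$.

It follows that $\langle e^{n_j/3}\rangle_t\le\langle Z\rangle_0\le e^{C\rho^d}$ for $t\le T$. Taking $M=\lceil C\rho^d\rceil$ with a large enough constant, we obtain

$$\|n_j\mathbb 1[n_j\ge M]\,\psi(t)\|\le e^{-\rho}. \tag{21}$$

Now choose $R=\lceil CM\rho\rceil$ and modify the Hamiltonian in three steps.

1. On each bond in $B_{2R}$, compress the tunneling term to occupations at most $M$. The change acts only on states in which one of the two occupations is at least $M$, with amplitude at most $J(n_x+n_\ell)$. Duhamel's formula and Eq. (21) bound the change of the state by $CJTR^de^{-\rho}$.

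2. Switch off the bonds in the shell $B_{2R}\setminus B_R$. Pass to the interaction picture of $H_0+\sum_jF_j$. These terms commute and have finite range, so norms are unchanged and supports grow by at most $2r_0$. Without the shell, the interior and exterior evolutions factorize, and $O$ evolves under interior terms of norm at most $2JM$. Duhamel's formula and Eq. (10) bound the effect of the shell on $\langle O\rangle$ by $CJTMR^de^{-R/2}$. The exterior bonds can then be switched off without affecting $\langle O\rangle$.

3. Lower the cutoff from $M$ to $K$. We apply Duhamel's formula with the difference of the Hamiltonians acting on $\phi$. By Eq. (19), the state changes by at most $CJTKR^de^{-K/6}$.

The quantities $JT$, $M$ and $R$ are at most $e^{C\Lambda^2}$, while $K\ge\Lambda^3$ and $R\ge\rho\gg\Lambda^3$. The three errors sum to at most $e^{-\Lambda^3/7}$, which proves Eq. (20). Taking $O=P$ and combining it with Eq. (18) and its smooth-switching version proves (i).

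### Singly occupied links in higher dimensions

For $d\ge2$, Gauss's law by itself allows closed loops of singly occupied links. We can bound their density when $W$ is static, $|w_x|\le U$, and the initial state is physical.

Up to a multiple of the atom number, $H_0=\frac U2\mathcal E+\sum_xw_x\Gamma_x$, where

$$\mathcal E=\sum_xn_x(n_x-1)+\sum_\ell n_\ell(n_\ell-2).$$

Let $\mathcal D_x=(1+\Gamma_x^2)\mathbb 1[\Gamma_x\ne1]$. Every positive term of $\mathcal E$ forces some $\Gamma_x>1$. The number $N_1$ of singly occupied links thus satisfies $N_1\le-\mathcal E+C\sum_x\mathcal D_x$.

Split $\langle\mathcal D_x\rangle$ according to whether the largest occupation in the star is at most $K$, lies between $K$ and $M$, or is at least $M$. Equations (6), (20) and (21) bound the three parts and give $\langle\mathcal D_x\rangle\le Cu$. Consequently $|\langle W\rangle|\le CJN$.

Since $\mathcal E=0$ initially, energy conservation gives $|\langle\mathcal E\rangle|\le CuN$. The mean fraction of stars with an unphysical pattern is therefore at most $CJ/U$ for $t\le T$.

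### Mapping to the quantum link model

We prove (ii) by a local Schrieffer–Wolff transformation, in the manner of Ref. [8]. Let $\tau=J^2t/U$. We may assume $\tau\le1/u$, since otherwise Eq. (7) is trivial. Then $t\le T$, and Eq. (20) allows us to work with the cutoff model.

Set $r=\lceil CK^2(1+\tau)\rceil$, which is much smaller than $R$. Let $V$ be the tunneling on the links in $B_{2r}$, let $V'$ be the remaining tunneling, and let $F=\sum_j\mu_jn_j$. Using $\mathcal I$ with gap $\gamma_2$, define

$$S_1=i\mathcal IV,\qquad X=\tfrac12[S_1,V]+[S_1,F]+i\dot S_1,\qquad S_2=i\mathcal I(X-D),$$

where $D$ is the part of $X$ that conserves every $\Gamma_x$. Each hop transfers half a unit of $\Gamma$ along one link. Hence $D=\sum_\ell D_\ell$ consists of pairs of opposite hops on a single link, and $\|D_\ell\|\le CK^2J^2/U$.

Let $Q'=Cr^dK$. We may assume $Q'u\le1$, since otherwise Eq. (7) is again trivial. For $k=1,2$ we have $\|S_k\|\le(Q'u)^k$ and $\|\dot S_k\|\le CJ(Q'u)^k$. Moreover, $[S_1,H_0]=-V$ and $[S_2,H_0]=D-X$. With $S=S_1+S_2$, Taylor expansion gives

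$$e^SHe^{-S}+i(\partial_te^S)e^{-S}=H_0+F+D+V'+[S_1,V']+\mathcal R,$$

where $\|\mathcal R\|\le CQ'^3u^2J$.

Evolve $O$ backward from time $t$ under $H_0+F+\sum_{\ell\in B_r}D_\ell$. The result commutes with $V'$ and $[S_1,V']$. By Eq. (10), its commutators with the other $D_\ell$ carry a factor $e^{-r/2}$. The same estimate allows us to extend the sum over $\ell$ to the whole lattice. The remainder $\mathcal R$ contributes at most $2t\|\mathcal R\|$, and the rotations at the two endpoints contribute at most $CQ'u$. The total error is at most $CQ'^3u(1+\tau)$, which has the form of Eq. (7).

It remains to evaluate $H_0+F+D$ on physical states. They span an invariant subspace on which $H_0$ is constant. On each link, the intermediate states lie below it by $\delta\mp\Delta_\ell$, so

$$\langle020|D_\ell|101\rangle=\sqrt2\,\mathcal J^2\Big(\frac1{\delta-\Delta_\ell}+\frac1{\delta+\Delta_\ell}\Big)=\frac{\tilde t_\ell}2 ,$$

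in agreement with Ref. [1]. The diagonal part shifts a doublon by $\tilde t_\ell/\sqrt2$. It shifts a matter atom by $\mathcal J^2/[\delta-(w_y-w_x)/2]$ for each neighboring matter site $y$. We therefore choose

$$\mu_\ell=-\frac{\tilde t_\ell}{2\sqrt2},\qquad\mu_x=m-\sum_{y\sim x}\frac{\mathcal J^2}{\delta-(w_y-w_x)/2}.$$

For small $u$, this choice is admissible whenever $\mathcal J$ and $2m$ obey the first bound in Eq. (5). With it, $F+D=H_{\rm QLM}$ on physical states, which proves (ii).

### Unavoidable violations of Gauss's law

To prove (iii), we find a nearly resonant process and then drive it with local terms. Level counting was used in Ref. [11] to limit non-resonance gaps. We turn such a count into a bound on the dynamics by adapting Feynman's clock construction [17].

Let $r$ now be the smallest positive integer with $rU/(2^r-1)\le J/4$, so that $r=\Lambda/\ln2+O(\ln\Lambda)$. Along one line of the box, take $r$ consecutive blocks of four matter sites. They fit because $4r\le6\Lambda$. All matter sites outside the blocks hold one atom, and all links not internal to a block are empty.

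In block $i$, let $\omega_i$ be the offset of the third matter site minus that of the second. The $2^r$ subset sums of the $\omega_i$ lie in an interval of length at most $rU$, so two of them differ by at most $J/4$. Their difference gives a nonzero vector $\sigma\in\{0,\pm1\}^r$ with

$$\Big|\sum_i\sigma_i\omega_i\Big|\le J/4 .$$

We assign three stages to the seven sites of each block.

| $\sigma_i$ | stage 0 | stage 1 | stage 2 | total energy change |
|---|---|---|---|---|
| $+1$ | 1010020 | 1001020 | 1000120 | $+\omega_i$ |
| $-1$ | 0200101 | 0201001 | 0210001 | $-\omega_i$ |
| $0$ | 1010101 | 1001101 | 1002001 | $0$ |

Stage 0 is physical. The stage can be read from the three central sites, and the two steps use different bonds. Blocks before the first nonzero $\sigma_i$ remain inert at stage 0. The others are called active.

We enable the step $0\leftrightarrow1$ of an active block only when the preceding active block is at stage 2. We enable $1\leftrightarrow2$ only when the following block is at stage 0. Conditions that refer to absent blocks are omitted. Each enabled step has matrix element $-g$, with $g=J/64$, and all other tunneling vanishes. This is of the form (4): $J_{x\ell}$ is $g$ times a projector of range at most 10, divided by a Bose factor that is at least one.

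Start with all blocks at stage 0. The reachable states form a path $|0\rangle,|1\rangle,\dots$ in which the blocks advance in order, because only the next step and the reversal of the last step are enabled. Every state after $|0\rangle$ violates Gauss's law at the second matter site $x$ of the first active block.

Let $E_k$ be the energies of these states under $H_0$. Let $L\le2r$ be the first positive index with $|E_L-E_0|\le J/4$, which exists by the choice of $\sigma$. Switch off all later steps. Use one term $F_j$, which tests the stage of the block making step $L$, to shift only $E_L$ by $v\in[-J/2,J/2]$. The dynamics is then generated by a tridiagonal matrix with simple ordered eigenvalues $e_k(v)$ and continuous weights $\pi_k(v)=|\langle0|e_k\rangle|^2$.

At $v=\pm J/2$, every other diagonal entry is at least $J/4$ away from $E_0$, while the off-diagonal part has norm at most $J/32$. By Weyl's inequality, the eigenvalue with the same rank as $E_0$ lies within $J/32$ of it. Its eigenvector has a component orthogonal to $|0\rangle$ of norm at most $(J/32)/(J/4-J/32)=1/7$, so its weight exceeds $1/2$.

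The rank of $E_0$ differs by one between the two endpoints. The disjoint open sets $\{v:\pi_k(v)>1/2\}$ therefore cannot cover the interval. We fix a value of $v$ at which all $\pi_k\le1/2$.

The residues of the $(0,L)$ entry of the resolvent give

$$\big|\langle0|e_k\rangle\langle e_k|L\rangle\big|\prod_{k'\ne k}|e_k-e_{k'}|=g^L .$$

Each step changes the energy by at most $2U$, so the spectrum has width at most $3LU$. Every level spacing is thus at least $g_*=g^L/(3LU)^{L-1}$.

Averaged over $0\le t\le t_*=8/g_*$, the survival probability of $|0\rangle$ is at most

$$\sum_k\pi_k^2+\frac2{g_*t_*}\le\frac12+\frac14 .$$

Hence $\epsilon_x(t)\ge1/4$ at some $t\le t_*$. Finally, $L\le2\Lambda/\ln2+O(\ln\Lambda)$ and $2/\ln2<3$. For small $u$ this gives

$$t_*=\frac{512}J\Big(\frac{192L}u\Big)^{L-1}\le J^{-1}e^{3\Lambda^2},$$

which proves (iii).

## References

[1] B. Yang *et al.*, Observation of gauge invariance in a 71-site Bose–Hubbard quantum simulator, Nature **587**, 392 (2020).

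[2] S. Karch *et al.*, Dynamical preparation of U(1) quantum spin liquids in an analogue quantum simulator, arXiv:2604.24744.

[3] J. C. Halimeh, H. Lang, J. Mildenberger, Z. Jiang and P. Hauke, Gauge-symmetry protection using single-body terms, PRX Quantum **2**, 040311 (2021).

[4] M. Van Damme, H. Lang, P. Hauke and J. C. Halimeh, Reliability of lattice gauge theories in the thermodynamic limit, arXiv:2104.07040.

[5] H. Lang, P. Hauke, J. Knolle, F. Grusdt and J. C. Halimeh, Disorder-free localization with Stark gauge protection, arXiv:2203.01338.

[6] J. Osborne, I. P. McCulloch, B. Yang, P. Hauke and J. C. Halimeh, Large-scale 2+1D U(1) gauge theory with dynamical matter in a cold-atom quantum simulator, arXiv:2211.01380.

[7] S. Orlando, G.-X. Su, B. Yang and J. C. Halimeh, Scalable cold-atom quantum simulator of a 3+1D U(1) lattice gauge theory with dynamical matter, arXiv:2601.04345.

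[8] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[9] J. Mildenberger, W. Mruczkiewicz, J. C. Halimeh, Z. Jiang and P. Hauke, Probing confinement in a $\mathbb Z_2$ lattice gauge theory on a quantum computer, arXiv:2203.08905.

[10] W. De Roeck, F. Huveneers, B. Meeus and O. A. Prośniak, Rigorous and simple results on very slow thermalization, or quasi-localization, of the disordered quantum chain, arXiv:2308.08462.

[11] B. T. McDonough, M. Lemm and A. Lucas, Non-perturbatively slow spread of quantum correlations in non-resonant systems, arXiv:2510.11831.

[12] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60**, 061101 (2019).

[13] G. Nenciu, Linear adiabatic theory. Exponential estimates, Commun. Math. Phys. **152**, 479 (1993).

[14] R. Bhatia, C. Davis and A. McIntosh, Linear Algebra Appl. **52/53**, 45 (1983).

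[15] N. Schuch, S. K. Harrison, T. J. Osborne and J. Eisert, Phys. Rev. A **84**, 032309 (2011); J. Faupin, M. Lemm and I. M. Sigal, Phys. Rev. Lett. **128**, 150602 (2022).

[16] T. Kuwahara, T. V. Vu and K. Saito, Effective light cone and digital quantum simulation of interacting bosons, Nat. Commun. **15**, 2520 (2024).

[17] R. P. Feynman, Quantum mechanical computers, Found. Phys. **16**, 507 (1986).
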